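\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\PR}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
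\newcommand{\Cone}{\operatorname{Cone}}

\title{Midpoints on coadjoint orbits and the multiplicity-one theorem
of Kobayashi and Nasrin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(G,H)$ be a symmetric pair of holomorphic type, and let $\cO^G$ be a
coadjoint orbit isomorphic to the Hermitian symmetric space $G/K$.
Kobayashi and Nasrin proved that at most one $H$-orbit in $\cO^G$ lies over
each coadjoint orbit of $H$, and they determined the coadjoint orbits that
occur.

\smallskip
In this article we give a short proof of both theorems.
The chord joining two points of $\cO^G$ is parallel to the tangent space at
their geodesic midpoint. From this we deduce that two points with the same
momentum can be moved by one element of $H$ into a fixed polydisc, where
they differ by a rotation. The proof uses only textbook structure theory,
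and needs neither restricted roots nor a normal form for $H$-orbits.
\end{abstract}

\section{Introduction}

Let $H$ be a subgroup of a Lie group $G$. In the orbit method
\cite{kirillov}, restriction of unitary representations from $G$ to $H$
corresponds to restriction of linear forms,
$\PR\colon \I\fg^*\to\I\fh^*$. For coadjoint orbits $\cO^G$ and $\cO^H$,
the role of the multiplicity is played by the
{\it Corwin--Greenleaf function} \cite{corwin}
\[
 n(\cO^G,\cO^H):=\sharp\Bigl(\bigl(\cO^G\cap\PR^{-1}(\cO^H)\bigr)/H\Bigr).
\]

\smallskip
On the side of representations, Kobayashi \cite{kobayashi07} showed that a
unitary highest weight module of scalar type has a multiplicity-free
restriction to every symmetric subgroup. On the side of orbits, Kobayashi
and Nasrin \cite{KN} proved the matching inequality $n(\cO^G,\cO^H)\le1$
for symmetric pairs of holomorphic type, and found all cases of equality.
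These are Theorems \ref{thm:A} and \ref{thm:C} below.

Their proof goes through a normal form. The structure theory of Hermitian
symmetric spaces \cite{KW} gives an explicit chamber $A_+$ for the
restricted roots of the associated symmetric subgroup, and the
decomposition $G=HA_+K$ \cite{FJ} moves each point of $\cO^G$ into the
corresponding slice. Results of Nasrin
\cite[Prop.~2.4 and Lem.~2.5]{nasrin} show that $\PR$ maps this slice
injectively into the dominant chamber of $H\cap K$. Finally, distinct
points of that chamber are not conjugate under $H$.

\smallskip
In this article we compare two points directly. If $\PR(x)=\PR(y)$, we
normalize their {\it midpoint}. The hypothesis then says that two elements
of the Lie algebra commute: one describes the midpoint, and the other is
the chord $x-y$. Conjugating both into one maximal abelian subspace places
$x$ and $y$ in one polydisc (Proposition \ref{prop:two}). Multiplicity one
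is thereby reduced to the fact that the horizontal sections of a
hyperboloid of revolution are circles. The two proofs of Theorem
\ref{thm:A} compare as follows.
\[
\begin{array}{l|l}
\text{proof in \cite{KN}} & \text{present proof}\\ \hline
\text{restricted roots, the chamber $A_+$} & \text{not used}\\
G=HA_+K & \text{a midpoint (Lemma \ref{lem:mid})}\\
\text{dominance and injectivity \cite{nasrin}}
   & \text{a chord (Proposition \ref{prop:two})}\\
\text{conjugacy of elliptic elements} & \text{not used}
\end{array}
\]
The case $x=y$ of the same proposition gives the image $\PR(\cO^G)$. To
obtain Theorem \ref{thm:C} it remains to put a list of coefficients in
decreasing order, which we do by an elementary lemma on roots.

\smallskip
The theorems themselves are due to Kobayashi and Nasrin, as is the idea of
using the $\mathfrak{sl}_2$-triples of the associated symmetric subgroup.
Theorem \ref{thm:A} was announced in \cite{KN03}. The case $H=K$ is due to
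Nasrin \cite{nasrin}; as noted in \cite{KN}, it can also be obtained from
symplectic results of McDuff \cite{mcduff}, Deltour \cite{deltour} and
Paradan \cite{paradan}. Schwarz and Sepp\"anen \cite{SS} proved the
analogue for the action of $K$ on the compact dual of $G/K$ by Jordan
theory. Among our lemmas, Lemma \ref{lem:mid}\,(2) is Mostow's
decomposition \cite{mostow} with a standard proof. The content of Lemma
\ref{lem:sort} goes back to Harish-Chandra \cite{HC} and Moore
\cite{moore}, and the proof of its first part is the usual cascade
construction (see \cite{kostant}). All the lemmas are proved here. Our
contribution is Proposition \ref{prop:two} and its proof, which we have not
found in the literature.

\section{Statement of main results}

This section fixes notation and states the results of \cite{KN}, keeping
the letters by which they are labelled there.

\subsection{Multiplicity one for orbits of scalar type}

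Let $G$ be a connected noncompact simple Lie group with Cartan involution
$\theta$ and Cartan decomposition $\fg=\fk+\fp$, and let $K$ be the
analytic subgroup with Lie algebra $\fk$. We assume throughout that $G$ is
{\it Hermitian}, that is, the center $\fc(\fk)$ of $\fk$ is nonzero. Then
$\I\fc(\fk)=\R Z$ for an element $Z$ such that $\ad Z$ has eigenvalues
$\pm1$ on $\fp_\C$. The eigenspaces are denoted by $\fp_\pm$.

The Killing form $\langle\ ,\ \rangle$ identifies $\I\fg^*$ with $\I\fg$.
The orbits under study are those for which
\begin{equation}\label{eq:scalar}
 \cO^G\cap\I\,([\fk,\fk]+\fp)^\perp\ne\emptyset .
\end{equation}
Equivalently, $\cO^G$ is $\cO^G_\lambda:=\Ad^*(G)\lambda$ with
$\lambda=cZ$ and $c\in\R$.

Let $\tau$ be an involution of $G$, and let $H$ be the identity component
of its fixed point group. We choose $\theta$ to commute with $\tau$.
Superscripts $\pm\tau$ indicate the $(\pm1)$-eigenspaces of $\tau$; thus
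$\fh=\fk^\tau+\fp^\tau$.

\begin{definition}
The symmetric pair $(G,H)$ has {\it holomorphic type} if $\tau Z=Z$, and
{\it anti-holomorphic type} if $\tau Z=-Z$.
\end{definition}

\begin{thmalph}[\cite{KN}]\label{thm:A}
If $(G,H)$ has holomorphic type and $\cO^G$ satisfies \eqref{eq:scalar},
then every coadjoint orbit $\cO^H$ of $H$ satisfies
\[
 n(\cO^G,\cO^H)\le1 .
\]
\end{thmalph}

An orbit of a connected group is connected, whence:

\begin{coralph}[\cite{KN}]
Under the same hypotheses, all the sets $\cO^G\cap\PR^{-1}(\cO^H)$ are
connected.
\end{coralph}

\subsection{The support of the Corwin--Greenleaf function}\label{ss:cone}

Assume that $\tau Z=Z$. Fix a maximal abelian subspace $\ft^\tau$ of
$\fk^\tau$ and a positive system $\Delta^+(\fk^\tau,\ft^\tau)$, with closed
dominant chamber $\I(\ft^\tau)^*_+$. Write
\[
 \fg^{\tau\theta}=\fk^\tau+\fp^{-\tau}
 =\fg^{(0)}\oplus\fg^{(1)}\oplus\dots\oplus\fg^{(L)},
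\]
where $\fg^{(0)}$ is an ideal contained in $\fk$ and the other summands are
noncompact simple ideals. Since $\I Z\in\ft^\tau$, these simple ideals are
Hermitian and $\ft^\tau$ is a Cartan subalgebra of $\fg^{\tau\theta}$. By a
root we always mean a root of $(\fg^{\tau\theta}_\C,\ft^\tau_\C)$.

Distinct roots are {\it strongly orthogonal} when their sum and their
difference both fail to be roots. For $1\le i\le L$, define
$\nu^{(i)}_1,\dots,\nu^{(i)}_{r_i}$ recursively, for as long as possible:
$\nu^{(i)}_j$ is the highest root of $\fp_+\cap\fg^{(i)}_\C$ that is
strongly orthogonal to all its predecessors. By Fact \ref{fact:HC} below,
$r_i$ is the real rank of $\fg^{(i)}$. Put
\[
 \Cone(\fp_+^{-\tau}):=
 \Bigl\{\sum_{i=1}^L\sum_{j=1}^{r_i}t^{(i)}_j\nu^{(i)}_j:\
 t^{(i)}_1\ge\dots\ge t^{(i)}_{r_i}\ge0\ \text{ for each } i\Bigr\}.
\]

\begin{thmalph}[\cite{KN}]\label{thm:C}
Let $(G,H)$ have holomorphic type, and let $\lambda=cZ$ with $c>0$. Every
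orbit $\cO^H$ with $n(\cO^G_\lambda,\cO^H)\ne0$ has the form
$\cO^H_\mu:=\Ad^*(H)\mu$ with $\mu\in\I(\ft^\tau)^*_+$. For any
$\mu\in\I(\ft^\tau)^*_+$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $n(\cO^G_\lambda,\cO^H_\mu)\ne0$;
\item[\rm(ii)] $n(\cO^G_\lambda,\cO^H_\mu)=1$;
\item[\rm(iii)] $\mu\in\lambda+\Cone(\fp_+^{-\tau})$.
\end{enumerate}
\end{thmalph}

The case $c<0$ is covered by changing the sign of $Z$. Theorem D of
\cite{KN} is a rewording of Theorem \ref{thm:C} in terms of the branching
law \cite[Thm.~8.3]{kobayashi07}. For the properness of $\PR$ on
$\cO^G_\lambda$, see Remark \ref{rem:proper}.

\section{Proof of the main theorems}

Theorem \ref{thm:A} depends only on Sections \ref{ss:mid} and
\ref{ss:disc}. Section \ref{ss:sort} is needed for Theorem \ref{thm:C}.

The case $\lambda=0$ is trivial, so let $\lambda=cZ$ with $c\ne0$. We may
replace $G$ by its adjoint group, and we write $g\cdot x$ for $\Ad(g)x$.
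Multiplication by $2\I/c$ identifies $\I\fg^*\simeq\I\fg$ with $\fg$. Under
this identification, $\lambda$, $\cO^G_\lambda$ and the projection become
\[
 z:=2\I Z,\qquad \cO:=G\cdot z\subset\fg,\qquad
 \PR(x)=\tfrac12(x+\tau x).
\]
The $\fp$-component of $x\in\fg$ is denoted by
$x_\fp:=\frac12(x-\theta x)$.

We use the following standard facts; see \cite[Chs.~V--VII]{helgason}.

\begin{fact}\label{fact:std}
\begin{enumerate}
\item[\rm(1)] The map $U\mapsto\exp(U)K$ is a diffeomorphism from $\fp$
onto $G/K$, and it carries the lines through $0$ onto the geodesics through
$o:=eK$. Also $H=(H\cap K)\exp(\fp^\tau)$, and $H\cap K$ is compact and
connected.
\item[\rm(2)] All maximal abelian subspaces of $\fp^{-\tau}$ are conjugate
under $H\cap K$.
\item[\rm(3)] Elements of $\ft^\tau$ that are conjugate under $H\cap K$ are
conjugate under the Weyl group of $(\fk^\tau,\ft^\tau)$.
\end{enumerate}
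\end{fact}

\subsection{Midpoints on the orbit $\cO$}\label{ss:mid}

In this subsection the pair $(G,H)$ may be of either type.

\begin{lem}\label{lem:sinh}
Let $U\in\fp$. If $\xi$ and $\exp(U)\cdot\xi$ both lie in $\fk$, or both
lie in $\fp$, then $[U,\xi]=0$.
\end{lem}

\begin{proof}
Since $\ad U$ exchanges $\fk$ and $\fp$, the hypothesis gives
$\sinh(\ad U)\xi=0$. As $\ad U$ is diagonalizable over $\R$, it has the
same kernel as $\sinh(\ad U)$.
\end{proof}

Taking $\xi=z$, we see that the stabilizer of $z$ is $K$. Thus
$\cO\simeq G/K$, and any two points $x,y\in\cO$ have a unique geodesic
midpoint. The geodesic symmetry at $z$ is the restriction of the linear map
$\theta$, because $\theta(\exp(U)\cdot z)=\exp(-U)\cdot z$ for $U\in\fp$.
Hence, if the midpoint of $x$ and $y$ is $g\cdot z$, then
\begin{equation}\label{eq:chord}
 g^{-1}\cdot y=\theta(g^{-1}\cdot x),\qquad\text{and so}\qquad
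 x-y\in g\cdot\fp .
\end{equation}

\begin{lem}\label{lem:mid}
\begin{enumerate}
\item[\rm(1)] A point $x\in\cO$ is determined by $x_\fp$.
\item[\rm(2)] Every $H$-orbit in $\cO$ meets $\exp(\fp^{-\tau})\cdot z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $x_\fp=y_\fp$, then $x-y\in\fk\cap g\cdot\fp$ by \eqref{eq:chord}.
This intersection is zero, since the Killing form is negative definite on
$\fk$ and positive definite on $g\cdot\fp$.

(2) We work in $G/K$, where $\tau$ acts as an involutive isometry commuting
with $H$. Let $m\in G/K$. The midpoint of $m$ and $\tau m$ is fixed by
$\tau$, so it equals $\exp(U)o$ with $U\in\fp^\tau$. After applying
$\exp(-U)\in H$, we may assume that this midpoint is $o$. Writing
$m=\exp(P)o$ with $P\in\fp$, we then have $\tau m=\exp(-P)o$, that is,
$\tau P=-P$.
\end{proof}

\subsection{The polydisc of $\fg^{\tau\theta}$}\label{ss:disc}

For the rest of Section 3 we assume $\tau Z=Z$. List all the roots
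$\nu^{(i)}_j$ as $\nu_1,\dots,\nu_r$. Choose root vectors $E_j$ for $\nu_j$
such that $H_j:=[E_j,\overline{E_j}]$ is the coroot of $\nu_j$, where the
bar is conjugation with respect to $\fg$. Put
\[
 T_j:=\I H_j,\qquad X_j:=E_j+\overline{E_j},\qquad
 Y_j:=-\I\,(E_j-\overline{E_j}).
\]
Then $T_j\in\ft^\tau$ and $X_j,Y_j\in\fp^{-\tau}$, and
\begin{equation}\label{eq:sl2}
 [T_j,X_j]=-2Y_j,\qquad [T_j,Y_j]=2X_j,\qquad [X_j,Y_j]=2T_j .
\end{equation}

\begin{fact}[Harish-Chandra \cite{HC}; see {\cite[Lem.~7.143]{knapp}}]
\label{fact:HC}
The space $\fa:=\sum_j\R X_j$ is maximal abelian in $\fp^{-\tau}$.
\end{fact}

By strong orthogonality, the subalgebras $\fs_j:=\R T_j+\R X_j+\R Y_j$
commute with one another. They also commute with
$z_0:=z-\sum_jT_j\in\ft^\tau$, on which every $\nu_j$ vanishes. Let $S$ be
the analytic subgroup with Lie algebra $\bigoplus_j\fs_j$. By
\eqref{eq:sl2}, its $j$-th factor acts on $\fs_j$ as $\mathrm{SO}_0(1,2)$,
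and $\exp(\R T_j)$ rotates the plane $\R X_j+\R Y_j$. Therefore the
{\it polydisc} $D:=S\cdot z\subset\cO$ is a product of sheets of
hyperboloids:
\begin{equation}\label{eq:D}
 D=\Bigl\{z_0+\sum_{j=1}^r\Bigl(\sqrt{1+a_j^2+b_j^2}\;T_j
   +a_jX_j+b_jY_j\Bigr):\ a_j,b_j\in\R\Bigr\}.
\end{equation}
On $D$, the map $\PR$ deletes the terms $a_jX_j+b_jY_j$.

The next proposition is the main step of the proof.

\begin{prop}\label{prop:two}
If $x,y\in\cO$ and $\PR(x)=\PR(y)$, then there is $h\in H$ such that
$h\cdot x$ and $h\cdot y$ both lie in $D$.
\end{prop}

\begin{proof}
We are free to move the pair $(x,y)$ by $H$. By Lemma \ref{lem:mid}\,(2),
we may thus assume that its midpoint is $\exp(P)\cdot z$ with
$P\in\fp^{-\tau}$. Put
\[
 x':=\exp(-P)\cdot x,\qquad y':=\exp(-P)\cdot y,\qquad V:=x'-y' .
\]
By \eqref{eq:chord} we have $y'=\theta x'$. Hence $V\in\fp$ and
$x'_\fp=-y'_\fp=V/2$.

The hypothesis says that $\tau$ changes the sign of $x-y=\exp(P)\cdot V$.
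Since $\tau P=-P$, this reads
\begin{equation}\label{eq:key}
 \exp(2P)\cdot V=-\tau V .
\end{equation}
The right-hand side lies in $\fp$, so $[P,V]=0$ by Lemma \ref{lem:sinh}.
Then \eqref{eq:key} gives $\tau V=-V$. Thus $P$ and $V$ are commuting
elements of $\fp^{-\tau}$. By Facts \ref{fact:std}\,(2) and \ref{fact:HC},
after applying an element of $H\cap K$ to all the data we may assume that
$P,V\in\fa$.

By \eqref{eq:D}, every element of $\fa$ is the $\fp$-component of a point
of $D$. Applying this to $\pm V/2$, we get $x',y'\in D$ from Lemma
\ref{lem:mid}\,(1). Since $\exp(P)\in S$, it follows that $x,y\in D$.
\end{proof}

\subsection{The dominant conjugate of $\sum s_j\nu_j$}\label{ss:sort}

In this subsection only, we fix one noncompact simple ideal $\fg^{(i)}$ and
omit the index $i$. Its root system $\Delta$ is irreducible, and is the
union of the sets $\Delta_k:=\{\alpha\in\Delta:\alpha(Z)=k\}$ for
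$k=0,\pm1$. Let $\Delta_0^+:=\Delta\cap\Delta^+(\fk^\tau,\ft^\tau)$, and
take $\Delta_0^+\cup\Delta_1$ as the positive system. The sum of two
elements of $\Delta_1$ is never a root. Hence their inner product is
nonnegative, and it is zero exactly when they are strongly orthogonal.

\begin{lem}\label{lem:sort}
\begin{enumerate}
\item[\rm(1)] If $\beta\in\Delta_1$ is orthogonal to
$\nu_1,\dots,\nu_{j-1}$, then $\nu_j-\beta$ is a sum, possibly empty, of
roots in $\Delta_0^+$. All the $\nu_j$ have the same length.
\item[\rm(2)] Let $s_1,\dots,s_r\ge0$, and let $t_1\ge\dots\ge t_r$ be the
same numbers in decreasing order. The $\Delta_0^+$-dominant conjugate of
$\sum_js_j\nu_j$ under the Weyl group of $\Delta_0$ is $\sum_jt_j\nu_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The highest root of $\Delta$ involves every simple root and takes the
value $1$ on $Z$. So exactly one simple root $\alpha_0$ lies in $\Delta_1$,
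and it has coefficient $1$ in every element of $\Delta_1$.

We claim that
$\Delta_1\cap\{\nu_1,\dots,\nu_{j-1}\}^\perp=\Delta_1\cap\Phi_j$ for an
irreducible subsystem $\Phi_j$ generated by simple roots, including
$\alpha_0$. Then $\nu_j$ is the highest root of $\Phi_j$, which gives the
first assertion. Start with $\Phi_1=\Delta$. As $\nu_j$ is dominant for
$\Phi_j$, the subsystem $\Phi_j\cap\nu_j^\perp$ is generated by simple
roots. Only a component containing $\alpha_0$ can meet $\Delta_1$, and for
$j<r$ we take this component as $\Phi_{j+1}$.

The coefficient of $\alpha_0^\vee$ in the coroot $\nu_j^\vee$ is
$|\alpha_0|^2/|\nu_j|^2$. It is a positive integer, and it is at most $1$
because the highest root of $\Phi_j$ is long. Thus $|\nu_j|=|\alpha_0|$.

\smallskip
(2) Both the dominant conjugate and the rearrangement depend continuously
on $(s_j)$, so we may assume $t_1>\dots>t_r>0$. The Weyl group of
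$\Delta_0$ preserves $\Delta_1$. Hence the dominant conjugate has the form
$\eta=\sum_kt_k\gamma_k$, where the $\gamma_k\in\Delta_1$ are mutually
orthogonal and of length $|\alpha_0|$. Assuming $\gamma_k=\nu_k$ for $k<j$,
we show that $\gamma_j=\nu_j$.

The integers $n_k:=\langle\nu_j,\gamma_k^\vee\rangle$ are nonnegative and
vanish for $k<j$. We have
\[
 \sum_{k\ge j}n_k\le2
 \qquad\text{and}\qquad
 \sum_{k\ge j}n_kt_k\ge2t_j .
\]
Indeed, reflecting $\nu_j$ in all the $\gamma_k$ gives the root
$\nu_j-\sum_kn_k\gamma_k$, whose value on $Z$ is at least $-1$. This is the
first inequality. The second is
$\langle\eta,\nu_j-\gamma_j\rangle\ge0$, which holds by (1) since $\eta$ is
dominant. Together they force $n_j=2$. As $|\nu_j|=|\gamma_j|$, we conclude
that $\nu_j=\gamma_j$.
\end{proof}

\subsection{Proof of Theorems A and C}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $x,y\in\cO$ project into the same $H$-orbit. Moving $y$ by $H$, we may
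assume $\PR(x)=\PR(y)$. By Proposition \ref{prop:two}, we may also assume
$x,y\in D$. In the coordinates \eqref{eq:D}, the points $x$ and $y$ then
have the same value of $a_j^2+b_j^2$ for every $j$. So they are conjugate
under the group of rotations $\exp(\sum_j\R T_j)\subset H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Theorem \ref{thm:A} gives (i) $\Leftrightarrow$ (ii). Proposition
\ref{prop:two} with $x=y$ gives $\cO=H\cdot D$, and \eqref{eq:D} gives
$\PR(D)=z+\sum_j\R_{\ge0}T_j$. Since $c>0$, our identification sends
$\nu_j$ to a positive multiple of $T_j$. Therefore
\[
 \PR(\cO^G_\lambda)=H\cdot\Bigl(\lambda+\sum_{j=1}^r\R_{\ge0}\,\nu_j\Bigr).
\]
This proves the first assertion and (iii) $\Rightarrow$ (i).

Assume (i). Then $\mu=k\exp(U)\cdot\xi$ with $k\in H\cap K$,
$U\in\fp^\tau$ and $\xi=\lambda+\sum_js_j\nu_j$, where all $s_j\ge0$.
Viewed in $\fg$, both $\xi$ and $\exp(U)\cdot\xi=k^{-1}\cdot\mu$ lie in
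$\fk$. So $\mu=k\cdot\xi$ by Lemma \ref{lem:sinh}. By Fact
\ref{fact:std}\,(3), $\mu$ is conjugate to $\xi$ under the Weyl group of
$\fk^\tau$. Since $\lambda$ is orthogonal to the roots of $\fk^\tau$, the
element $\mu-\lambda$ is the dominant conjugate of $\sum_js_j\nu_j$. Lemma
\ref{lem:sort}\,(2), applied to each of $\fg^{(1)},\dots,\fg^{(L)}$, now
gives (iii).
\end{proof}

\begin{remark}\label{rem:proper}
The properness of $\PR\colon\cO\to\fh$, obtained in \cite{KN} from Theorem
\ref{thm:C}, can be seen directly. For $U\in\fp$, the operator $\ad U$ is
symmetric for the inner product $(X,Y):=-\langle X,\theta Y\rangle$. As
$z\in\fh\cap\fk$, we get
\[
 \bigl(\PR(\exp(U)\cdot z),z\bigr)=\bigl(\cosh(\ad U)z,z\bigr)
 \ge\tfrac12\|[U,z]\|^2=2\|U\|^2 .
\]
\end{remark}

\section{Symmetric pairs of anti-holomorphic type}

We close by noting that Section \ref{ss:mid} also settles the symmetric
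pairs that are not treated in \cite{KN}. The announcement \cite{KN03}
concerns general symmetric pairs, and we claim no novelty for the
statement.

\begin{prop}
The conclusion of Theorem \ref{thm:A} also holds when $(G,H)$ has
anti-holomorphic type.
\end{prop}

\begin{proof}
Let $x,y\in\cO$ project into the same $H$-orbit. By Lemma
\ref{lem:mid}\,(2), we may assume that both lie in
$\exp(\fp^{-\tau})\cdot z$. Since $\tau z=-z$, the linear maps $\tau$ and
$-\theta$ agree on this set. Hence $\PR(x)=x_\fp$ and $\PR(y)=y_\fp$. Write
$y_\fp=k\exp(U)\cdot x_\fp$ with $k\in H\cap K$ and $U\in\fp^\tau$. Lemma
\ref{lem:sinh} gives $y_\fp=k\cdot x_\fp=(k\cdot x)_\fp$, and Lemma
\ref{lem:mid}\,(1) gives $y=k\cdot x$.
\end{proof}

\end{document}
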